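# Exact constants in the logarithmic four-point expansion of critical percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Camia and Feng proved that the spin four-point function of critical planar percolation has a logarithmic term at order $5/4$ when two points merge. Their constants are undetermined and their remainder has no rate. We compute every term of order less than $2$ in closed form. The coefficient of the logarithm is $\Gamma(3/4)^2/(3\Gamma(1/4)^2)$. We also obtain the universal ratio predicted by Vasseur, Jacobsen and Saleur, and a three-term expansion of the probability that four points lie in one cluster.

## 1. Introduction

Consider critical site percolation on the triangular lattice of mesh $a$, viewed as a black and white colouring of hexagons. Write $x\sim y$ if $x$ and $y$ lie in the same black cluster. For a pattern $\pi\in\{1234,\ 12|34,\ 13|24,\ 14|23\}$, put
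$$
\mathsf P_\pi=\lim_{a\to0}\frac{\mathbb P(\text{the black clusters induce }\pi\text{ on }x_1,\dots,x_4)}{\mathbb P(x_1\sim x_2)\,\mathbb P(x_3\sim x_4)} .
$$
Camia [3] proved that these limits exist and are Möbius invariant. Their sum $\mathsf C$ is the four-point function of the percolation spin field, divided by the two-point functions of the two pairs. Set
$$
\mathsf X=\mathsf P_{13|24}+\mathsf P_{14|23},\qquad
\zeta=\frac{|x_{12}x_{34}|}{|x_{13}x_{14}x_{23}x_{24}|^{1/2}},\qquad x_{jk}=x_j-x_k .
$$

**Previous results.** The main theorem of Camia and Feng [4] states that $\mathsf C-1\sim C_L\zeta^{5/4}\log(1/\zeta)$ as $\zeta\to0$, for some $C_L>0$ (called $C_2$ there). The best rigorous result I know is their refinement [5, Theorem 1.1]:
$$
\mathsf C=1+\zeta^{5/4}\big(C_L\log(1/\zeta)+C_0\big)+o(\zeta^{5/4})\quad\text{for some }C_0\in\mathbb R .
$$
Neither constant is determined. Exact formulas have been proved for bulk three-point functions [2] and for boundary four-point functions [21].

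In physics, bulk four-point functions have a conjectural bootstrap solution [13, 22, 23], and the logarithmic limit is studied in [9, 18]. A probabilistic route to bootstrap formulas is developed in [10] for the disc, using a formal spectral resolution. A derivation for the sphere is announced in [23]. The values below should be implicit in those formulas, but I know of no earlier proof of them.

**The new result.** Put $\gamma(x)=\Gamma(x)/\Gamma(1-x)$ and
$$
\mathsf g=\frac{\Gamma(3/4)^2}{\Gamma(1/4)^2},\qquad k_0=\frac12+\frac43\log2+\frac12\log3 .
$$
Let $R\approx1.02201$ be the Delfino–Viti three-point constant, computed in [2].

**Theorem 1.** For every $\varepsilon>0$, uniformly as $\zeta\to0$,
$$
\mathsf C=1+\mathsf g\,\zeta^{5/4}\Big(\frac13\log\frac1\zeta+k_0-\frac{\pi}{6\sqrt3}\Big)+O(\zeta^{2-\varepsilon}),\tag{1}
$$
$$
\mathsf X=\frac{\pi\mathsf g}{3\sqrt3}\,\zeta^{5/4}+O(\zeta^{2-\varepsilon}),\tag{2}
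$$
$$
\mathsf P_{1234}=R^2\zeta^{5/48}+\frac{\pi\mathsf g}{3\sqrt3}\,\zeta^{5/4}-\frac{25}{9}\gamma(\tfrac58)^2\gamma(\tfrac78)^2R^2\zeta^{77/48}+O(\zeta^{2-\varepsilon}).\tag{3}
$$

Thus $C_L=\mathsf g/3\approx0.03808$ and $C_0\approx0.19091$. The theorem also gives
$$
\frac{\mathsf P_{1234}+\mathsf P_{12|34}-1}{\mathsf X}=\frac{\sqrt3}{\pi}\log\frac1\zeta+O(1).
$$
For two pairs at distance $r$ we have $\zeta\asymp r^{-2}$, so this is the continuum form of the law $\frac{2\sqrt3}{\pi}\log r$ predicted in [18]. Conformal field theory predicts further terms at order $2$. So the error exponent should be optimal, although I do not prove this.

**Method.** We give a weight $w$ to each interface separating the two pairs. For generic $w$, subtracting an explicit multiple of $\mathsf X$ leaves a sum of pure powers. All their coefficients are values of one analytic function, which we identify from [2] in the range where it gives the leading term. Contour integrals in $w$ then give the theorem. The expansions of [4, 5] are not used.

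The weight $w$ and the cancellation of poles in $w$ come from the physics literature [13]. The analogous cancellation in the Potts parameter is in [18]. The radial diffusion and its Neumann condition come from [12, 14], and the exploration in Section 5 adapts the "faces" of [7].

## 2. Inputs

Throughout,
$$
\lambda(\mu)=\frac{\mu^2-1}{12},\qquad w(\mu)=2\cos\frac{\pi\mu}3 .
$$
The clusters of both colours form a tree under adjacency, whose edges are the interfaces. We use the following known results.

**(A) Crossing estimates.** We use RSW theory and the Harris inequality. The polychromatic two-arm and six-arm exponents are $1/4$ and $35/12$, and the half-plane two-arm and three-arm exponents are $1$ and $2$ [16]. In the scaling limit, an annulus with ratio of radii $s\to0$ has a black crossing with probability $\sim cs^{5/48}$ [12, 17]. The number of clusters crossing a rectangle of fixed shape has a Gaussian tail, uniformly in $a$ [1].

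**(B) Conformal invariance.** Interfaces converge to SLE$_6$ and nested CLE$_6$ [15, 6], and full-plane CLE$_6$ is Möbius invariant [8]. We use this in its standard form for marked domains converging in the Carathéodory sense (see [11] for rough boundaries). In particular, the law of the connections and tree distances among finitely many boundary arcs and smooth interior black discs has a conformally invariant limit.

**(C) Conformal radius [14].** Let $\mathsf r$ be the conformal radius at $0$ of the outermost CLE$_6$ loop around $0$ in the unit disc $\mathbb D$. Then $\mathbb E\,\mathsf r^{-\lambda(\mu)}=1/w(\mu)$ for $0<\mu<3/2$.

**(D) The three-point formula.** Let $\beta=\sqrt{2/3}$ and $Y(x)=\Upsilon_\beta\big((5+x)/\sqrt{24}\big)$, where $\Upsilon_\beta$ is Zamolodchikov's function. Then $Y$ is even and entire, its zeros are $\pm(5+4j+6k)$ for integers $j,k\ge0$, and
$$
\frac{Y(x+2)}{Y(x-2)}=\gamma\big(\tfrac12+\tfrac x6\big)\beta^{-x/3},\qquad
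\frac{Y(x+3)}{Y(x-3)}=\gamma\big(\tfrac12+\tfrac x4\big)\beta^{x/2}.\tag{4}
$$
Put $\Xi(\mu_1,\mu_2,\mu_3)=\prod_{\pm,\pm}Y(\mu_1\pm\mu_2\pm\mu_3)$. Given three points $y_j$ and a full-plane CLE$_6$, let $\mathsf r_j$ be the conformal radius at $y_j$ of the outermost loop separating $y_j$ from the other two points. For $0<\mu_j<3/2$ and $\lambda_j=\lambda(\mu_j)$,
$$
\mathbb E\prod_{j=1}^3\mathsf r_j^{-\lambda_j}
=\frac{\mathsf n(\mu_1)\mathsf n(\mu_2)\mathsf n(\mu_3)\,\Xi(\mu_1,\mu_2,\mu_3)}
{|y_{12}|^{\lambda_1+\lambda_2-\lambda_3}|y_{13}|^{\lambda_1+\lambda_3-\lambda_2}|y_{23}|^{\lambda_2+\lambda_3-\lambda_1}},\tag{5}
$$
where $\mathsf n$ is a positive function whose value we do not need. This is [2, Theorem 1.5], in the conformal-radius form through which it is proved there. Taking all $\mu_j=1$ gives $\mathsf n(1)^3\Xi(1,1,1)=1$.

We need two consequences of (A). Marked points come in one or two pairs. Around each point take a *small disc*, whose radius is a small fixed fraction of the distance to its partner. Let $\mathcal A$ be the event that every marked point has a black arm to the boundary of its small disc.

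**Lemma 2.** Let $M$ be a sum of boundedly many counts of the form "the number of interfaces of diameter at least $cr$ meeting a given disc of radius $r$". Suppose each small disc is either much smaller than $cr$ or at distance at least $r$ from that disc. Then for $\kappa\ge1$ and any event $E$ determined outside the small discs,
$$
\mathbb E[\kappa^M;E\cap\mathcal A]\le C\,\mathbb P(E)^{9/10}\prod_{\text{pairs}}\mathbb P(x\sim x'),
$$
where $C$ does not depend on $a$, $E$ or the scales $r$.

*Proof.* Each counted interface crosses one of boundedly many rectangles that avoid the small discs. By (A), $M$ is therefore bounded by a variable that is determined outside these discs and has all exponential moments. By RSW, $\mathbb P(\mathcal A)$ is comparable to the product on the right. Now use independence and Hölder's inequality. ∎

**Lemma 3** (cf. [3, 7]). Let $V_j\subset B(x_j,\eta)$, $j=1,2$, be connected sets declared black. Condition either on both having an arm to the boundary of the small discs, or on $V_1\sim V_2$. For either conditioning, any two choices of $(V_1,V_2)$ can be coupled so that, with probability $1-O(\eta^c)$, they share a black circuit around $B(x_j,\eta)$ in each small disc and agree outside these circuits.

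*Proof.* Reveal sites one at a time. By the Harris inequality we can keep both conditioned configurations above an unconditioned one. Reveal the discs $B(x_j,\eta)$, and then the white clusters of the unconditioned configuration attached to them. By RSW, with the stated probability this stops at black circuits inside the small discs. The two conditional laws outside the circuits then coincide. ∎

## 3. Two points in a polygon

A *polygon* is a simply connected union $\Omega$ of hexagons in the sphere, whose boundary is divided into $n\in\{2,4\}$ arcs of alternating colours. Each arc acts as one extra site, adjacent to the hexagons along it and to the neighbouring arcs. A monochrome boundary is the case $n=2$ with one arc empty.

If $n=4$, the two arcs of one colour are *wired*, that is, identified. All other arcs are *free*. The clusters again form a tree. One nonempty arc, or the wired pair, is chosen as the *root*. The *type* $\alpha$ records $n$, the wiring and the root. There are two types with $n=2$ and six with $n=4$. Define
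$$
F_\alpha=\mathbf 1\{x_1\sim x_2\}\,w^{N},\qquad N=\text{tree distance from the root to }x_1 .
$$

For a limiting polygon, let $\phi:\mathbb D\to\Omega$ be the conformal map with $\phi(\rho)=x_1$ and $\phi(-\rho)=x_2$, where $0<\rho<1$. The colours change at the points $\phi(e^{i\theta_j})$, where $\theta_1<\dots<\theta_n<\theta_1+2\pi$ and the arc $(\theta_1,\theta_2)$ is black. Put
$$
J=\frac{|\phi(\rho)-\phi(-\rho)|^2}{4\rho^2|\phi'(\rho)\phi'(-\rho)|}.
$$

A *simple collision* occurs when exactly one arc shrinks to a point. The **collision rule** deletes that arc and merges its neighbours. If the deleted arc is free and is the root, the rule multiplies by $w$ and moves the root to the opposite colour. Otherwise the root keeps its colour.

**Proposition 4.** There are continuous functions $U^w_\alpha(\rho,\theta)$, entire in $w$ and bounded in $\theta$ locally uniformly in $(\rho,w)$, with the following properties.

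(i) Suppose lattice polygons converge in the Carathéodory sense, and are monochrome or have distinct limiting angles. Then $\mathbb EF_\alpha/\mathbb P(x_1\sim x_2)\to J^{5/48}U^w_\alpha(\rho,\theta)$. The denominator is the full-plane probability.

(ii) $U$ extends continuously to simple collisions, where it obeys the collision rule.

(iii) If the shrinking arc is free, is not the root, and has length $x$, then $U$ is within $O(x^{1/2})$ of its limit. This holds locally uniformly in the other variables.

(iv) $U$ is unchanged when $\pi$ is added to all the angles.

*Proof.* Up to an additive constant, $N$ counts interfaces separating $x_1,x_2$ from the boundary. So Lemma 2 gives all the required bounds and uniform integrability.

(i) Let $V_1,V_2$ be the sets $\phi(B(\pm\rho,\eta))$, declared black. Apply Lemma 3 to the numerator and the denominator. The one-arm probabilities cancel, leaving
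$$
\frac{\mathbb EF_\alpha}{\mathbb P(x_1\sim x_2)}=\frac{\mathbb EF_\alpha(V_1,V_2)}{\mathbb P(V_1\sim V_2)}+O(\eta^{c}).
$$
By (B), the numerator on the right has a limit as $a\to0$ that does not depend on $\phi$. By (A) and Möbius invariance, the limit of the denominator is asymptotic to $c\,(\eta^2/(4\rho^2J))^{5/48}$ as $\eta\to0$. Letting $a\to0$ and then $\eta\to0$ proves (i). Convergence along every approximating sequence implies continuity.

(ii) By RSW, a short arc is enclosed by half-circuits of both colours with probability tending to one. On this event $F_\alpha$ is given by the collision rule.

(iii) The two neighbours of the arc are already identified. Hence recolouring the arc does not change $F_\alpha$ if it is enclosed by a small half-circuit of *either* colour. If there is no such half-circuit, arms of both colours go from the arc to a macroscopic distance. This has probability at most $x^{1-o(1)}$. Apply Lemma 2.

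(iv) The rotation exchanges $x_1$ and $x_2$. ∎

Write
$$
\mathcal L_j=3\partial_j^2+\sum_{k\ne j}\cot\Big(\frac{\theta_k-\theta_j}2\Big)\partial_k,\qquad
\mathcal L=\frac1n\sum_j\mathcal L_j,\qquad
q(\rho,\theta)=\frac{1-\rho^4}{|e^{2i\theta}-\rho^2|^2}.
$$

**Proposition 5.** For distinct angles $U$ is smooth, and for each $j$,
$$
\mathcal L_jU+q(\rho,\theta_j)\,\rho\partial_\rho U+\sum_kb(\rho,\theta_j,\theta_k)\,\partial_kU+c(\rho,\theta_j)\,U=0.\tag{6}
$$
Here $b$ and $c$ are smooth, real and periodic. They and their angular derivatives are $O(\rho^2)$.

*Proof.* Explore the interface from $e^{i\theta_j}$ for a short time. The unexplored region is a polygon of the same type. By (B) and Proposition 4(i), $J^{5/48}U$ evaluated in the slit domain is a local martingale for SLE$_6$.

By locality we may use radial SLE$_6$. Its vector field is $v(x)=x(e^{i\theta_j}+x)/(e^{i\theta_j}-x)$, and it moves the angles with generator $\mathcal L_j$. At $x=\rho$, the even part of $v$ is $O(\rho^2)$ and the odd part is
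$$
\rho\,\frac{e^{2i\theta_j}+\rho^2}{e^{2i\theta_j}-\rho^2}.
$$
So an infinitesimal automorphism of $\mathbb D$ of size $O(\rho^2)$ keeps the two bulk points real and opposite. This automorphism produces $b$, and we get $\dot\rho=\rho q$. Finally, $\log J$ changes at rate
$$
\operatorname{Re}\Big(v'(\rho)+v'(-\rho)-\frac{v(\rho)-v(-\rho)}\rho\Big)=O(\rho^2).
$$
The martingale property gives (6) in the sense of distributions. The sum over $j$ is a parabolic equation with smooth coefficients, so $U$ is smooth. ∎

## 4. Expansion in a polygon

### 4.1 A model diffusion

Let $S_4$ be the space of four distinct angles together with a type. Let $S_2$ be the space of two angles together with a root, where the non-root arc has length $y\in[0,2\pi)$. We define a process $\xi_t$ on $S_2\sqcup S_4$ with generator $\mathcal L$.

In $S_4$, run the process until the first collision and then apply the collision rule. This collision is almost surely simple. Indeed, up to a bounded drift, the distance to the set where two pairs, three points or four points meet is locally a Bessel process of dimension $10/3$, $4$ or $7$.

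In $S_2$, the gap $x$ and the mean angle $\bar\theta$ are independent, with generators
$$
3\partial_x^2+\cot(x/2)\,\partial_x\quad\text{and}\quad\tfrac34\partial_{\bar\theta}^2 .
$$
The gap reflects at $0$ and $2\pi$ like a Bessel process of dimension $5/3$. Whenever the root arc vanishes, apply the collision rule.

Let $N_t$ count the factors $w$ collected by time $t$. It has all exponential moments, since between two factors the gap must cross $[\pi/2,3\pi/2]$. So $P_t^wf=\mathbb E[w^{N_t}f(\xi_t)]$ defines a semigroup of bounded operators for the supremum norm, entire in $w$.

Call a function *admissible* if it is bounded, satisfies Proposition 4(ii), and satisfies Proposition 4(iii) on $S_2$.

**Lemma 6.** Let $|w|\le3$ and $t_0\le2$. Let $f(t,\cdot)$, $0\le t\le t_0$, be jointly continuous and uniformly admissible. Suppose that for distinct angles $f$ is smooth and
$$
\partial_tf=\mathcal Lf+\mathbf b\cdot\nabla f+cf,
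$$
with $\mathbf b$ real and $|\mathbf b|,|c|\le\eta\le1$. Then $\|f(t_0)-P^w_{t_0}f(0)\|\le C\eta\|f(0)\|$.

*Proof.* Let $\xi^s$ be the process modified so that $y$ is reset to $s$ whenever $y=0$. Let $\mathcal E_t$ be the Girsanov and Feynman–Kac weight for the drift $\mathbf b$ and the potential $c$, evaluated at time $t_0-t$. Then $\|\mathcal E_{t_0}-1\|_2\le C\eta$.

By Itô's formula and the collision rule, $w^{N_t}\mathcal E_tf(t_0-t,\xi^s_t)$ is a martingale apart from its jumps at resets. Each reset changes $f$ by $O(s^{1/2})$. After each reset, with probability at least $cs^{1/3}$ the gap reaches $\pi$ and then avoids the endpoints for time $2$. So the number of resets has $L^2$ norm $O(s^{-1/3})$. Therefore
$$
\big|f(t_0,\xi_0)-\mathbb E[w^{N_{t_0}}f(0,\xi^s_{t_0})]\big|\le C\eta\|f(0)\|+O(s^{1/6}).
$$

Drive $\xi^s$ and $\xi$ by the same noise. Since $\cot(x/2)$ is decreasing, their gaps stay within $s$ of each other. A gap within $s$ of an endpoint hits it in a short time with high probability, so the counts $N_{t_0}$ converge in probability. Let $s\to0$. ∎

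### 4.2 Its spectrum

Let $\mathcal B$ be the space of bounded Borel functions on $S_2\sqcup S_4$ that are invariant under rotation by $\pi$. Define the connected open set
$$
\mathcal M=\{\mu:\ \tfrac12<\operatorname{Re}\mu<4.6,\ |\operatorname{Im}\mu|<\tfrac14\}\setminus\tfrac12\mathbb Z .
$$
Put
$$
h_\mu(y)={}_2F_1\Big(\frac{1+\mu}3,\frac{1-\mu}3;\frac56;\sin^2\frac y4\Big),\qquad
G(\theta)=\prod_{1\le j<k\le4}\sin^{1/3}\frac{\theta_k-\theta_j}2 .
$$
The function $G$ is Zhan's two-curve Green's function [20].

**Lemma 7.** Let $\mu\in\mathcal M$ and $w=w(\mu)$. Outside the closed disc of radius $e^{-2}$, the spectrum of $P_1^w$ on $\mathcal B$ consists of finitely many semisimple eigenvalues, of two kinds.

(a) Simple eigenvalues $e^{-\lambda(\mu+3k)}$ with $k\in\mathbb Z$. The eigenfunction is rotation invariant. On $S_2$ it equals $h_{\mu+3k}(y)$ for a black root and $(-1)^kh_{\mu+3k}(y)$ for a white root.

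(b) The eigenvalue $e^{-5/4}$. Its eigenfunctions vanish on $S_2$ and equal $c_\alpha G$ on $S_4$, for constants $c_\alpha$.

On the eigenspace with exponent $\lambda$, the operator $P_t^w$ acts as $e^{-\lambda t}$.

*Proof. The block $S_2$.* The mean angle has spectral gap $3$ on $\pi$-periodic functions. Functions independent of it split into an even and an odd part under change of root colour. These parts evolve by strongly continuous semigroups on
$$
\{f\in C[0,2\pi]:f(2\pi)=\pm wf(0)\}.
$$
Two copies of the gap started close together meet quickly with high probability, uniformly up to the endpoints. So for $t>0$ the semigroups map bounded Borel functions to equicontinuous ones, and are compact. Their nonzero spectrum therefore comes from eigenvalues of the generator.

An eigenfunction solves $3f''+\cot(y/2)f'+\lambda(\nu)f=0$ for some $\nu$. Reflection at $0$ excludes the solution behaving like $y^{1/3}$, so $f$ is a multiple of $h_\nu$. Gauss's formula gives
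$$
h_\nu(2\pi)=\frac{\Gamma(5/6)\Gamma(1/6)}{\Gamma(\frac12+\frac\nu3)\Gamma(\frac12-\frac\nu3)}=w(\nu).
$$
Hence $w(\nu)=\pm w$, that is, $\pm\nu\in\mu+3\mathbb Z$. A Jordan block would require $dw/d\lambda=0$, which forces $\nu\in3\mathbb Z$. All these exponents have real part greater than $-1/10$. So the functions with mean zero in $\bar\theta$ decay faster than $e^{-2t}$.

*The block $S_4$.* The addition formula for the cotangent gives $\mathcal L_jG=-\frac54G$. The semigroup killed at collisions is therefore $f\mapsto e^{-5t/4}G\,P^*_t(f/G)$. Here $P^*$ is conservative, is reversible for $G^4d\theta$, and has generator
$$
\tfrac34\Delta-\nabla H\cdot\nabla,\qquad H=-\sum_{j<k}\log\sin\frac{\theta_k-\theta_j}2 .
$$
If $\sum v_j=0$, then
$$
\operatorname{Hess}H(v,v)\ge\tfrac14\sum_{j<k}(v_j-v_k)^2=|v|^2 .
$$
So the relative coordinates have spectral gap at least $1$. The mean angle has generator $\frac3{16}\partial^2$, and hence gap $3/4$ on $\pi$-periodic functions.

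Since $H$ is convex, a bounded extra drift steers one copy of the process onto any other within time $1$. Girsanov's theorem and Cauchy–Schwarz then give Wang's Harnack inequality [19],
$$
|P_1^*f(\theta)|^2\le CP_1^*|f|^2(\theta').
$$
Integrating over $\theta'$ shows that $P_1^*$ maps $L^2(G^4d\theta)$ boundedly into $L^\infty$. Also $1/G\in L^2(G^4d\theta)$. So, for each type, the killed semigroup is $e^{-5t/4}$ times a projection onto $G$, plus $O(e^{-2t})$.

Finally, $P_1^w$ is block triangular with these two diagonal blocks. For $\mu\in\mathcal M$ the listed eigenvalues are distinct, so they remain semisimple. Rotation invariance in (a) follows from simplicity. ∎

### 4.3 The expansion

Let $\Sigma$ change the sign of a function on the white-rooted types. Since $x_1$ is black and the tree is bipartite,
$$
U^{-w}=\Sigma U^w,\qquad P_t^{-w}=\Sigma P_t^w\Sigma .
$$
For small $\delta\ne0$ define
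$$
I(1+\delta)=\{1+\delta,\ 2-\delta,\ 4+\delta\},\qquad I(\tfrac32+\delta)=\{\tfrac32\pm\delta,\ \tfrac92\pm\delta\}.
$$

**Proposition 8.** There is a holomorphic map $\mathcal M\to\mathcal B$, $\mu\mapsto\Phi_\mu$, where $\Phi_\mu$ is a multiple of the eigenfunction with $k=0$ in Lemma 7(a), with the following property. Fix $0<\varepsilon<1/10$. Let $\mu=1+\delta$ or $\frac32+\delta$, with $\delta\neq0$ small enough, and let $w=w(\mu)$. Then
$$
U^w(\rho,\theta)=\sum_{\nu\in I(\mu)}\rho^{\lambda(\nu)}\widetilde\Phi_\nu(\theta)+O(\rho^{2-\varepsilon}),\tag{7}
$$
where $\widetilde\Phi_\nu=\Phi_\nu$ if $w(\nu)=w$, and $\widetilde\Phi_\nu=\Sigma\Phi_\nu$ if $w(\nu)=-w$. Moreover, for a circle diffeomorphism $\psi$ near the identity, applied to all the angles,
$$
\|\widetilde\Phi_\nu\circ\psi-\widetilde\Phi_\nu\|\le C\|\psi-\mathrm{id}\|_{C^2}.\tag{8}
$$
The bounds are uniform in $\theta$ and $\rho\le1/2$, and locally uniform in $\delta$.

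The essential point is that (7) has no term $\rho^{5/4}G$.

*Proof. Step 1: a change of variables.* If $\|\psi-\mathrm{id}\|_{C^2}\le\eta$, then
$$
\mathcal L_j(f\circ\psi)=\psi'(\theta_j)^2(\mathcal L_jf)\circ\psi+O(\eta)\cdot\nabla(f\circ\psi).\tag{9}
$$
Indeed, the poles cancel in $\psi'(\theta_k)\cot\frac{\theta_k-\theta_j}2-\psi'(\theta_j)^2\cot\frac{\psi(\theta_k)-\psi(\theta_j)}2$.

Let $k(\rho)$ be the mean of $\sqrt q$ over the circle, and put $\psi_\rho(\theta)=k(\rho)^{-1}\int_0^\theta\sqrt q$. Choose $\tau(\rho)=-\log\rho+O(\rho^2)$ with $\rho\tau'=-k^{-2}$. Define $V$ by $U(\rho,\theta)=V(\tau,\psi_\rho\theta)$. By (6) and (9), for each $j$,
$$
\partial_\tau V=\mathcal L_jV+O(e^{-2\tau})\cdot\nabla V+O(e^{-2\tau})V.\tag{10}
$$
Also $V(\tau)\in\mathcal B$, because $q$ is $\pi$-periodic. Averaging over $j$ and using Lemma 6 gives
$$
V(\tau+t)=P_t^wV(\tau)+O\big(e^{-2\tau}\|V(\tau)\|\big),\qquad0\le t\le2.\tag{11}
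$$

*Step 2: iteration.* Let $\mu\in\mathcal M$. By Lemma 7, $\|P_t^w\|\le Ce^{\sigma t}$, where
$$
\sigma=\max\big(0,-\min_k\operatorname{Re}\lambda(\mu+3k)\big)<1/10 .
$$
The discrete Gronwall inequality gives $\|V(\tau)\|\le Ce^{\sigma\tau}$. So the error in (11) is $O(e^{-(2-\sigma)\tau})$.

Let $\Pi_\mu$ be the spectral projection for $e^{-\lambda(\mu)}$. It is holomorphic in $\mu$. Since $\operatorname{Re}\lambda(\mu)<1.7<2-\sigma$, the limit
$$
\Phi_\mu=\lim_{\tau\to\infty}e^{\lambda(\mu)\tau}\,\Pi_\mu V(\tau)
$$
exists locally uniformly on $\mathcal M$, and so is holomorphic.

For $\mu$ near $1$ or $3/2$ we have $\sigma=O(|\delta|)$. The exponents in Lemma 7(a) not indexed by $I(\mu)$ then have real part at least $2-O(|\delta|)$. Summing (11) on each spectral subspace gives
$$
V(\tau)=\sum_{\nu\in I(\mu)}e^{-\lambda(\nu)\tau}\widetilde\Phi_\nu+e^{-5\tau/4}c_\alpha G\,\mathbf 1_{S_4}+O(e^{-(2-\varepsilon)\tau}).\tag{12}
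$$

*Step 3: proof of (8).* Let $\Phi$ be any coefficient in (12), with exponent $\lambda$. It is a uniform limit of linear combinations of the functions $V(\tau)$, and it is explicit on $S_2$. Hence it is admissible. Substituting (12) into (10), in the sense of distributions, shows that $\mathcal L_j\Phi=-\lambda\Phi$ for every $j$.

By (9), the function $f(t)=e^{-\lambda t}\Phi\circ(\mathrm{id}+t(\psi-\mathrm{id}))$ satisfies the hypotheses of Lemma 6 with $\eta=O(\|\psi-\mathrm{id}\|_{C^2})$. Since $P_1^w\Phi=e^{-\lambda}\Phi$, that lemma gives (8) for $\Phi$. Applying this to $\psi_\rho$ turns (12) into (7), with an extra term $c_\alpha\rho^{5/4}G$.

*Step 4: $c_\alpha=0$.* Every four-arc type has a free arc that is not the root. As coordinates use its length $x$, its midpoint and the other two angles. These coordinates are orthogonal.

Take a test function $\varphi=\varphi_1(x)\varphi_2$ supported near a simple collision $x=0$. Here $\varphi_1=1$ near $0$, and $\varphi_2\ge0$ is a nonzero function of the other three coordinates. Let $\chi_s(x)=\chi(x/s)$, where $\chi$ is smooth, equals $0$ on $[0,1]$ and equals $1$ on $[2,\infty)$. With $m=G^2$ we have $\mathcal L=\frac34m^{-1}\operatorname{div}(m\nabla)$. So for small $s$,
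$$
m\,\mathcal L(\varphi\chi_s)=m\chi_s\mathcal L\varphi+\tfrac32\varphi_2\,\partial_x(m\chi_s').\tag{13}
$$

Average (6) over $j$ and integrate against $m\varphi\chi_s$. The last term of (13) has integral zero in $x$ and $L^1$ norm $O(s^{-1/3})$. By Proposition 4(iii), its integral against $U$ is $O(s^{1/6})$.

The extra drift has components $\bar b(\theta_k)=\frac14\sum_jb(\rho,\theta_j,\theta_k)$. The difference of two components is $O(\rho^2)$ times the distance between the two points. So after integration by parts this drift contributes $O(\rho^2\|U\|)$, uniformly in $s$. Letting $s\to0$ gives
$$
-\rho\frac{d}{d\rho}\int\bar q\,U\varphi\,m=\int U\,(\mathcal L\varphi)\,m+O(\rho^{2-\sigma}),
$$
where $\bar q=\frac14\sum_jq(\rho,\theta_j)=1+O(\rho^2)$. Integrate this over $[\rho,2\rho]$ against $d\rho/\rho$, insert the expansion, and compare the coefficients of $\rho^{5/4}$. We obtain
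$$
c_\alpha\int G\,\big((\mathcal L+\tfrac54)\varphi\big)\,m=0 .
$$

On the other hand, $\int G\,\big((\mathcal L+\frac54)(\varphi\chi_s)\big)m=0$, because $\mathcal LG=-\frac54G$. Hence (13) gives
$$
\int G\,\big((\mathcal L+\tfrac54)\varphi\big)\,m=\tfrac32\int\varphi_2\,(G^2\partial_xG)\big|_{x=0}.
$$
The right side is positive, since $G^3$ vanishes to exactly first order in $x$. Thus $c_\alpha=0$. ∎

## 5. From polygons to the plane

By Möbius invariance we may take $(x_1,x_2,x_3,x_4)=(z,-z,4,-4)$, with $z\in\mathbb C$ small. Then $\zeta=|z|(1+O(|z|^2))$. Let $N$ be the tree distance from $x_1$ to $x_3$, and put
$$
Z^a_w=\frac{\mathbb E[w^N;\,x_1\sim x_2,\ x_3\sim x_4]}{\mathbb P(x_1\sim x_2)\,\mathbb P(x_3\sim x_4)} .
$$
For fixed $z$, Lemma 2 shows that $Z^a_w$ is entire in $w$ and locally bounded uniformly in $a$. As $a\to0$, we have $Z_1^a\to\mathsf P_{1234}+\mathsf P_{12|34}$ and $Z_0^a\to\mathsf P_{1234}$.

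**Proposition 9.** There are a sequence $a\to0$ and a holomorphic function $D^*$ on $\mathcal M$ such that, in the setting of Proposition 8,
$$
\limsup_{a\to0}\Big|Z^a_w-\frac{1+2w^2}{1-w^2}\,\mathsf X-\sum_{\nu\in I(\mu)}D^*(\nu)|z|^{\lambda(\nu)}\Big|\le C|z|^{2-\varepsilon},\tag{14}
$$
locally uniformly in $\delta$.

*Proof. Step 1: exploration.* Reveal all hexagons outside $\mathbb D$. At stage $t=1,2,\dots$, repeat the following as long as possible: reveal a hexagon that does not meet $B(0,e^{-t})$ and shares a vertex with two revealed hexagons of different colours. Let $\Omega_t$ be the unrevealed component containing $0$ at the end of stage $t$.

Every revealed hexagon is joined to the exterior of $\mathbb D$ by a path of its own colour. So $\Omega_t$ is simply connected. Each colour change on its boundary is within $O(a)$ of $B(0,e^{-t})$. The interface leaving $\Omega_t$ at such a point reaches the unit circle. Otherwise it would return to $\Omega_t$ and cut a boundary arc off from the exterior.

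Let $T$ be the first stage with at most four colour changes, and put $\Omega=\Omega_T$. Given $\Omega$ and everything outside it, the colours inside are independent and unbiased. The event $\{T>t\}$ forces six alternating arms across $\{e^{-t}<|x|<1\}$. Since $\frac9{10}\cdot\frac{35}{12}>\frac52$, this event gives a factor $O(e^{-5t/2})$ in Lemma 2.

Let $t_z$ be the largest integer with $e^{-t_z}\ge100|z|$. On $\{T>t_z\}$, the arms prevent any interface separating the pairs from lying within the annulus. So $N$ is bounded by one count at scale $|z|$ and one at scale $1$. By Lemma 2, this event contributes $O(|z|^{5/2})$ to both $Z^a_w$ and $\mathsf X$.

*Step 2: an algebraic identity.* On $\{T\le t_z\}$, only two kinds of exterior configuration contribute.

(I) The points $x_3,x_4$ are connected outside $\Omega$. The exterior determines the wiring. Take as root the boundary cluster nearest to $x_3$, and let $N_0$ be its tree distance from $x_3$. The integrand of $Z_w^a$ is then $w^{N_0}F_\alpha$.

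(II) The points $x_3,x_4$ are connected outside $\Omega$ to different black arcs $B_1,B_2$, and not to each other. Let $W_1,W_2$ be the white arcs. Write $F^\circ$ for white wiring and $F^\bullet$ for black wiring, with the root as a subscript. The integrand of $Z_w^a$ is $F^*=\mathbf 1\{B_1\sim B_2\text{ inside }\Omega\}F^\circ_{B_1}$.

Let $\mathcal X$ be the event that $x_1,x_2$ are connected inside $\Omega$ to different black arcs, and not to each other. The patterns counted by $\mathsf X$ occur exactly when (II) and $\mathcal X$ both hold. We claim that
$$
(1-w^2)F^*=F^\circ_{B_1}+F^\circ_{B_2}+wF^\circ_W-F^\bullet_B-wF^\bullet_{W_1}-wF^\bullet_{W_2}+(1+2w^2)\mathbf 1_{\mathcal X}.\tag{15}
$$
This is a Temperley–Lieb projection, of the kind used in [22].

To check it, first suppose that $x_1\sim x_2$ without any wiring. Let $\mathcal K$ be the boundary cluster nearest to $x_1$, at tree distance $N'$. Up to symmetry, the first four rows of the table list all cases, with the values divided by $w^{N'}$. The last row gives the values on $\mathcal X$.

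| Case | $F^\circ_{B_1}$ | $F^\circ_{B_2}$ | $F^\circ_W$ | $F^\bullet_B$ | $F^\bullet_{W_1}$ | $F^\bullet_{W_2}$ | $F^*$ |
|---|---|---|---|---|---|---|---|
| black crossing, $\mathcal K$ black | $1$ | $1$ | $w$ | $1$ | $w$ | $w$ | $1$ |
| black crossing, $\mathcal K\ni W_1$ | $w$ | $w$ | $1$ | $w$ | $1$ | $w^2$ | $w$ |
| white crossing, $\mathcal K$ white | $w$ | $w$ | $1$ | $w$ | $1$ | $1$ | $0$ |
| white crossing, $\mathcal K\ni B_1$ | $1$ | $w^2$ | $w$ | $1$ | $w$ | $w$ | $0$ |
| $\mathcal X$ | $0$ | $0$ | $0$ | $1$ | $w$ | $w$ | $0$ |

Every row satisfies (15). In all remaining configurations every term is zero.

So in both cases, after subtracting the multiple of $\mathsf X$ in (14), the integrand has the form $\sum_\alpha v_\alpha(w)F_\alpha$. The coefficients depend only on the exterior. They are even in $w$ for black roots and odd for white roots.

*Step 3: the limit.* Let $\phi_0:\mathbb D\to\Omega$ be conformal, with $\phi_0(0)=0$ and $\mathsf r=\phi_0'(0)\in[e^{-T},2]$. Let $\theta$ be the angles of the colour changes under $\phi_0$. Let $\Lambda^a$ be the law of $(T,N_0,\text{case},\text{type},\phi_0,\theta)$, restricted to cases (I) and (II) and divided by $\mathbb P(x_3\sim x_4)$. We set $N_0=0$ in case (II). This measure does not depend on $z$.

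The interfaces counted by $N_0$ meet $[0,4]$. They have diameter at least $1/2$, because the boundary clusters reach the unit circle. So Lemma 2 gives, for every $\kappa\ge1$,
$$
\int\kappa^{N_0}\mathbf 1_{T>t}\,d\Lambda^a\le C_\kappa e^{-5t/2}.\tag{16}
$$
For fixed $T$, the pairs $(\phi_0,\theta)$ lie in a compact set. Hence $\Lambda^a$ converges along a subsequence to a measure $\Lambda$ that also satisfies (16).

The limiting angles are almost surely distinct. Indeed, for fixed $T$, two colour changes within distance $d$ force a half-plane three-arm event somewhere on the inner circle. This has probability at most $d^{1-o(1)}$. Colour changes that are at least $d$ apart on the boundary of $B(0,e^{-T})\subset\Omega$ bound arcs whose harmonic measures are bounded below.

We can therefore use Proposition 4(i) to pass to the limit on $\{T\le t_z\}$. Apply the distortion theorem to $\phi_0^{-1}$ on $B(0,e^{-T})$. With $\eta=|z|^2e^{2T}$, it gives
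$$
\rho=\frac{|z|}{\mathsf r}\big(1+O(\eta)\big),\qquad J=1+O(\eta).
$$
It also shows that $\phi^{-1}\circ\phi_0$ is within $O(\eta)$ of a rotation. By (7), (8) and rotation invariance,
$$
J^{5/48}U^w=\sum_{\nu\in I(\mu)}(|z|/\mathsf r)^{\lambda(\nu)}\widetilde\Phi_\nu(\theta)+O(|z|^{2-\varepsilon}e^{2T}).
$$
By (16), the error is integrable, and extending the main terms to $T>t_z$ costs $O(|z|^{2})$. The parity of the $v_\alpha$ absorbs $\Sigma$. Thus (14) holds with
$$
D^*(\nu)=\int\mathsf r^{-\lambda(\nu)}\sum_\alpha v_\alpha(w(\nu))\,\Phi_{\nu,\alpha}(\theta)\,d\Lambda .
$$
On $\mathcal M$ we have $w(\nu)^2\ne1$ and $\operatorname{Re}\lambda(\nu)<2$. So (16) shows that $D^*$ is holomorphic there. ∎

## 6. Identifying the coefficients

In this section $\mu<1$ is real and close to $1$. Thus $\lambda=\lambda(\mu)<0$ and $w=w(\mu)>1$.

For a cluster $K$, let $\mathsf r_y(K)$ be the conformal radius at $y$ of the component of $\widehat{\mathbb C}\setminus K$ containing $y$. It is $0$ if $y\in K$. Every component used below omits two fixed points, so its conformal radius is bounded by Koebe's theorem. The *median* of three points is the branch point of their clusters in the tree. The three loops in (D) are boundary loops of the median.

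**Lemma 10.** Let $K$ be the cluster of $y_1$. Then
$$
\lim_{a\to0}\mathbb E\big[\mathsf r_{y_3}(K)^{-\lambda}\,\big|\,y_1\sim y_2\big]=Q\,\Big|\frac{y_{12}}{y_{13}y_{23}}\Big|^{\lambda},\qquad
Q=\frac{\mathsf n(\mu)\,\Xi(\frac32,\frac32,\mu)}{\mathsf n(1)\,\Xi(\frac32,\frac32,1)} .
$$

*Proof.* On the lattice, condition on the loops of (D) around $y_1$ and $y_2$, and suppose they lie in $B(y_1,\eta)$ and $B(y_2,\eta)$. The hexagons just outside them form two circuits of the same colour. The exterior is percolation conditioned to connect these circuits.

By Lemma 3 and colour symmetry, the conditional mean of $\mathsf r_3^{-\lambda}$ is within $O(\eta^c)$ of the expectation in the statement. By (B), the same holds for CLE$_6$, with that expectation replaced by any of its subsequential limits.

Now weight CLE$_6$ by $(\mathsf r_1\mathsf r_2)^{-\lambda'}$, and let $\lambda'\uparrow\lambda(\frac32)=\frac5{48}$. By RSW and (A),
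$$
\mathbb P(\mathsf r_1<s_1,\ \mathsf r_2<s_2)\ge c(s_1s_2)^{5/48}.
$$
So the total mass is at least $c(\frac5{48}-\lambda')^{-2}$. If one of the two loops leaves its disc $B(y_j,\eta)$, the one-arm event at $y_j$ is replaced by a two-arm event. That part has mass $O_\eta((\frac5{48}-\lambda')^{-1})$.

Hence the weighted mean of $\mathsf r_3^{-\lambda}$ converges to the subsequential limit. Formula (5) computes this weighted mean and gives the stated value. ∎

**Proposition 11.** On $\mathcal M$ we have $D^*=D$, where
$$
D(\mu)=\frac{\Xi(\frac32,\frac32,\mu)^2\,\Xi(1,1,1)}{\Xi(\frac32,\frac32,1)^2\,\Xi(\mu,\mu,1)}
=\frac{Y(3)\,Y(\mu)^4\,Y(\mu+3)^2\,Y(\mu-3)^2}{Y(1)^3Y(2)^2Y(4)^2\,Y(2\mu+1)\,Y(2\mu-1)} .\tag{17}
$$

*Proof.* By the identity theorem it suffices to treat real $\mu$ slightly less than $1$. By (7) and Lemma 7(a), both monochrome polygons have $U=A\rho^\lambda+O(1)$, with the same constant $A$.

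Let $K$ be one of the following:

- (a) the cluster of $x_3$, under the conditioning $x_3\sim x_4$;
- (b) the median of $0,x_3,x_4$.

Let $N_K$ be the tree distance from $K$ to $x_1$. We claim that for any bounded function $f$ of $K$,
$$
\frac{\mathbb E[f\,w^{N_K};\,x_1\sim x_2]}{\mathbb P(x_1\sim x_2)}=|z|^\lambda\Big(wA\,\mathbb E\big[f\,\mathsf r_0(K)^{-\lambda}\big]+o(1)\Big),\tag{18}
$$
as $a\to0$ and then $z\to0$. The denominator is the unconditioned probability.

Put $d=\operatorname{dist}(0,K)$. If $d\le100|z|$, then $N_K$ is bounded by a count at scale $|z|$. By Lemma 2 this event contributes $O(1)=o(|z|^\lambda)$.

If $d>100|z|$, condition on $K$. The unexplored component containing $0$ is a monochrome polygon whose root is adjacent to $K$. Its contribution tends to $wJ^{5/48}U(\rho)$, uniformly in $K$ by compactness. This is $O(|z|^\lambda)$, and it equals $(wA+o(1))(|z|/\mathsf r_0(K))^\lambda$ as $|z|/d\to0$. The probability that $d<|z|^{1/2}$ tends to zero, so (18) follows.

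In case (a) with $f=1$, the left side of (18) is $Z_w^a$. Comparing with (14) and using Lemma 10 gives
$$
D^*(\mu)=wA\,Q\,2^{-\lambda}.\tag{19}
$$

To find $A$, condition on $x_1\sim x_2$. Let $K_0,K_1,\dots$ be the path in the tree from $x_1$ towards $x_3$. Given $K_0$, the colours beyond its boundary are unbiased. By (B) and (C), $w^j\mathsf r_{x_3}(K_j)^{-\lambda}$ converges to a martingale as $a\to0$.

Stop at the index $j^*$ for which $K_{j^*}$ is the median of $x_1,x_3,x_4$. For fixed $z$, Lemma 2 gives all exponential moments of $j^*$. Optional stopping and Lemma 10 therefore yield
$$
\lim_{a\to0}\mathbb E\big[w^{j^*}\mathsf r_{x_3}(K_{j^*})^{-\lambda}\,\big|\,x_1\sim x_2\big]=Q\,\Big|\frac{2z}{16-z^2}\Big|^\lambda .
$$
The medians of $(x_1,x_3,x_4)$ and $(0,x_3,x_4)$ coincide unless both come within $100|z|$ of $0$. That event contributes $O(1)$, as above. So we may evaluate the left side by (18) in case (b), with $f=\mathsf r_{x_3}(K)^{-\lambda}$. Using (5), we get
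$$
wA\;\mathsf n(\mu)^2\mathsf n(1)\,\Xi(\mu,\mu,1)\,16^{-\lambda}=Q\,8^{-\lambda}.
$$
Substitute this into (19) and use $\mathsf n(1)^3\Xi(1,1,1)=1$. All factors $\mathsf n$ cancel, and (17) remains. ∎

## 7. Proof of Theorem 1

**Values of $D$.** Formula (17) gives $D(1)=1$. At $\mu=2$ its numerator has a double zero and its denominator a simple zero, so $D(2)=0$. Near $\mu=4$, (4) gives
$$
Y(9+2\delta)=\gamma(2+\tfrac\delta2)\,\beta^{3+\delta}\,Y(3+2\delta),\qquad
\gamma(2+\tfrac\delta2)=\tfrac\delta2\big(1+(1-\gamma_E)\delta+O(\delta^2)\big),
$$
where $\gamma_E$ is Euler's constant. With $L=Y'/Y$, it follows that $D(4+\delta)=r_0(\delta^{-1}+d_0)+O(\delta)$, where
$$
r_0=\frac{2}{\beta^3}\,\frac{Y(4)^2}{Y(2)^2}\,\frac{Y(7)}{Y(1)},\qquad
d_0=4L(4)+2L(1)-2L(3)-\log\beta-1+\gamma_E .
$$
By (4), $Y(4)/Y(2)=\gamma(\frac34)\beta^{1/2}$ and $Y(7)/Y(1)=\gamma(\frac32)\beta^2=-\beta^2/4$. Hence $r_0=-\mathsf g/2$.

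Let $\Psi=\gamma'/\gamma$. Logarithmic differentiation of (4) gives
$$
L(4)=\tfrac16\Psi(\tfrac56)-\tfrac13\log\beta,\qquad
L(1)+L(3)=\tfrac16\Psi(\tfrac23)-\tfrac13\log\beta,\qquad
2L(3)=\tfrac14\Psi(\tfrac12)+\tfrac12\log\beta .
$$
By Gauss's digamma theorem, the values of $\Psi+2\gamma_E$ at $\frac12$, $\frac23$ and $\frac56$ are $-4\log2$, $-3\log3$ and $-4\log2-3\log3$. Therefore $d_0=-1-\frac83\log2-\log3=-2k_0$. Since $\lambda(4+\delta)=\frac54+\frac23\delta+O(\delta^2)$,
$$
D(4+\delta)|z|^{\lambda(4+\delta)}=\mathsf g|z|^{5/4}\Big(-\frac1{2\delta}+\frac13\log\frac1{|z|}+k_0+O(\delta)\Big).
$$
For $w=w(1+\delta)$ we also have
$$
\frac{1+2w^2}{1-w^2}=\frac{3\sqrt3}{2\pi\delta}-\frac32+O(\delta).
$$

**The contour around $w=1$.** Apply (14) on a small fixed circle $|\delta|=\delta_0$, with $\mu=1+\delta$. The function $Z^a_{w(1+\delta)}$ is entire in $\delta$ and bounded on the circle uniformly in $a$. So Fatou's lemma allows us to integrate the estimate.

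Integrating against $d\delta/(2\pi i)$ gives
$$
0=\frac{3\sqrt3}{2\pi}\,\mathsf X-\frac{\mathsf g}2|z|^{5/4}+O(|z|^{2-\varepsilon}).
$$
Since $\zeta=|z|(1+O(|z|^2))$, this is (2). Integrating against $d\delta/(2\pi i\delta)$ gives
$$
\mathsf P_{1234}+\mathsf P_{12|34}=1+\mathsf g|z|^{5/4}\Big(\frac13\log\frac1{|z|}+k_0\Big)-\frac32\mathsf X+O(|z|^{2-\varepsilon}).
$$
Adding $\mathsf X$ and using (2) proves (1).

**The contour around $w=0$.** Take $\mu=\frac32+\delta$. No term of (14) has a pole at $\delta=0$, so averaging over the circle gives
$$
\mathsf P_{1234}=2D(\tfrac32)|z|^{5/48}+\mathsf X+2D(\tfrac92)|z|^{77/48}+O(|z|^{2-\varepsilon}).
$$
The formula for $R$ in [2, Theorem 1.1] says that $R^2=2D(\frac32)$. Finally, (4) and (17) give
$$
\frac{D(9/2)}{D(3/2)}=\frac{\gamma(\frac78)^2\gamma(\frac{13}8)^2}{\gamma(\frac94)\gamma(\frac74)}=-\frac{25}9\gamma(\tfrac58)^2\gamma(\tfrac78)^2 .
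$$
This proves (3). ∎
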